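\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\aaa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{question*}{Question}

\title[Preserved fibers and the number of semidegrees]{On the fibers preserved at infinity by completions of affine varieties, and the number of semidegrees}
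\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14M27, 14C17}
\keywords{Completion, semidegree, quasidegree, non-properness set, affine Bezout theorem}

\begin{document}

\begin{abstract}
Mondal proved that for a generically finite polynomial map $f$ there is a completion of the source, determined by finitely many semidegrees, which adds no solutions at infinity to the system $f=a$ for generic $a$. We determine exactly which sets of values $a$ can be served by one completion. A quasifinite self-map of affine $n$-space need not admit a completion serving all values. It does admit one after the target is embedded in dimension $2n-1$, and this dimension is optimal. We also show that for self-maps of degree $d$ the number of semidegrees in Mondal's theorem can be taken to be at most $d^{n-1}+1$. For finite maps the optimal bound is exactly $d^{n-1}$, for all $n$ and $d$ and in every characteristic. For other maps the extra semidegree can be necessary. Finally, one completion serves all values if and only if the number of solutions is given by a Bezout type formula in finitely many semidegrees.
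\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\kk$ and an irreducible affine variety $X$ over $\kk$, of dimension $n\ge1$ and with coordinate ring $A$. By a \emph{completion} we mean a complete variety $Z$ containing $X$ as a dense open subset, and we put $Z_\infty:=Z\setminus X$. For a morphism $f=(f_1,\dots,f_q):X\to\kk^q$, let $\bar H_i(c)$ be the closure in $Z$ of $\{x\in X:f_i(x)=c\}$. In the terminology of Mondal \cite{M1}, $Z$ \emph{preserves the fiber over $a\in\kk^q$} if
\[
\bar H_1(a_1)\cap\dots\cap\bar H_q(a_q)\cap Z_\infty=\emptyset .
\]
This condition allows one to count the solutions of $f=a$ by intersection theory on $Z$. If $f$ is generically finite onto its image, $Z$ \emph{preserves $f$} when it preserves the fibers over a dense open subset of $\overline{f(X)}$. We say that $Z$ \emph{strongly preserves $f$} when it preserves $\xi\circ f$ for every $\xi\in GL_q(\kk)$.

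The main result of \cite{M1} (Theorem 2.2.9 and Corollary 2.2.10) is that every generically finite $f$ is preserved by the completion attached to some \emph{quasidegree}, that is, to a maximum of finitely many semidegrees. An example in \cite[Section 2.3]{M1} shows that one semidegree may not be enough. The sequel \cite{M3} gives a construction by graphs, suggested by Khovanskii, and obtains strong preservation (Theorems 2.5 and 2.7). Its Remark 2.6 asks about the structure of the set of preserved fibers, and exhibits one particular completion which fails along a line. The general theory of completions attached to quasidegrees is developed in \cite{M2} and by Jonsson and Wu \cite{JW}. The existence theorems just quoted say neither how far one can go beyond generic fibers, nor how many semidegrees are required. We take up both problems.

The first has a complete solution. Call an affine subspace $L\subseteq\kk^q$ a \emph{flat} if it is obtained by fixing the values of some coordinates. Let $S_L$ be the set over which $f^{-1}(L)\to L$ is not proper, in the sense of Jelonek \cite{J}. We prove, for an arbitrary morphism $f$ and an arbitrary set $\Sigma\subseteq\kk^q$, that \emph{one quasidegree preserves all fibers over $\Sigma$ if and only if, for every flat $L$, the set $\Sigma\cap S_L$ lies in finitely many proper subflats of $L$}. When this condition fails, no completion of any kind will do. In particular ``generic'' cannot be replaced by ``all'' in Mondal's theorem, even for quasifinite surjections of the plane. It can be so replaced once $n-1$ redundant equations are added to the system, and $n-1$ is optimal.

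For the second problem let $f:\kk^n\to\kk^n$ be dominant, with components of degree at most $d$. We show that \emph{$d^{n-1}+1$ semidegrees always suffice to preserve $f$ strongly, and $d^{n-1}$ suffice if $f$ is finite}. For all $n$ and $d$ we give a finite map which cannot be preserved with fewer than $d^{n-1}$. This lower bound applies to all normal completions, however singular, and comes from Sperner's lemma on a simplex of valuations. In characteristic zero and for $d\ge4$, the bound $d^{n-1}+1$ is optimal for strong preservation in every dimension $n\geq2$, and for ordinary preservation when $n=2$. In the remaining cases our bounds for non-finite maps differ by one. In particular we have not settled the following.

\begin{question*}
Let $n\ge3$. Does ordinary preservation of a self-map of $\kk^n$ of degree $d$ ever require $d^{n-1}+1$ semidegrees?
\end{question*}

Section \ref{sec-prelim} collects what we use from \cite{M1}. The criterion is proved in Section \ref{sec-exist} and the theorem on redundant equations in Section \ref{sec-redundant}. Section \ref{sec-number} treats the number of semidegrees. As a by-product it answers, in characteristic zero, the question of \cite{M1} whether affine space has a projective completion that comes from no filtration. In Section \ref{sec-bezout} we show that preserving all fibers is equivalent to having a Bezout type formula for all fibers.

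\section{Preserving Prescribed Fibers}

\subsection{Definitions and Preliminaries}\label{sec-prelim}

A filtration $\scrF=\{F_k\}_{k\ge0}$ of $A$ is \emph{complete} if $F_0=\kk$ and the algebra $\bigoplus F_kt^k$ is finitely generated. It then defines a projective completion $X^\scrF:=\proj\bigoplus F_kt^k$ with boundary $t=0$. A \emph{semidegree} is the negative of an integer valued valuation of $A$ which is trivial on $\kk$. A \emph{quasidegree} $\delta$ is a maximum of finitely many semidegrees, and its \emph{number of semidegrees} is the length of a shortest such presentation. It is \emph{complete} if $\delta\geq0$ and the filtration $F_k=\{\delta\le k\}$ is complete. The corresponding completion is written $X^\delta$.

\begin{fact}[{\cite[Theorem 2.2.9, Corollaries 2.2.3 and 2.2.5]{M1}}]\label{fact}
For every complete filtration $\scrF$ there are a complete quasidegree $\delta$ and a finite morphism $X^\delta\to X^\scrF$ which is the identity on $X$. For every complete quasidegree $\delta$, the number of semidegrees equals the number of irreducible components of $X^\delta\setminus X$, and $X^\delta$ is normal if $X$ is.
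\end{fact}

A completion $Z'$ \emph{dominates} $Z$ if the identity of $X$ extends to a morphism $Z'\to Z$. This morphism sends $Z'_\infty$ to $Z_\infty$, so $Z'$ preserves every fiber that $Z$ does.

Let $V\subseteq A$ be a finite dimensional subspace which contains $1$ and generates $A$. The filtration $\{V^k\}$ is complete, and its completion $Z_V$ is the closure of $X$ in the projective space of linear functionals on $V$. A point $z\in Z_V$ is at infinity if and only if $z(1)=0$. By the Segre embedding, $Z_{VV'}$ dominates $Z_V$ and $Z_{V'}$. Likewise $Z_{V\cdot\langle1,f_1,\dots,f_q\rangle}$ is the closure of the graph of $f$ in $Z_V\times\pp^q$.

\begin{defn*}
A \emph{flat} is a set $L=\{a\in\kk^q:a_i=c_i\text{ for all }i\in I\}$, where $I\subseteq\{1,\dots,q\}$ and $c_i\in\kk$. Points and $\kk^q$ itself are flats. We let $S_L$ be the set of $a\in L$ having no open neighbourhood $U$ in $L$ such that $f^{-1}(U)\to U$ is finite, and we put $S_f:=S_{\kk^q}$.
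\end{defn*}

If $f$ is generically finite, then $S_f$ is a proper closed subset of $\overline{f(X)}$. If $L$ is a point, then $S_L$ is empty exactly when the fiber over it is finite.

\begin{lemma}\label{lem-S}
Suppose that $f$ extends to a morphism $\bar f$ from a completion $Z$ to $\pp^q$ or to $(\pp^1)^q$. Then for every flat $L$,
\[
S_L=L\cap\bar f\bigl(\,\overline{f^{-1}(L)}\cap Z_\infty\bigr).
\]
Moreover $\bar f$ maps $\bigcap_i\bar H_i(a_i)$ into $\{a\}$. In particular $Z$ preserves the fiber over every $a\notin S_f$.
\end{lemma}

\begin{proof}
For $U$ open in $L$, the set $W:=\overline{f^{-1}(L)}\cap\bar f^{-1}(U)$ is proper over $U$ and contains $f^{-1}(U)$ as a dense open subset. The affine morphism $f^{-1}(U)\to U$ is finite if and only if it is proper, hence if and only if $f^{-1}(U)=W$. This proves the formula. The second assertion holds because the closures of the hyperplanes $y_i=a_i$ in the target meet only at $a$.
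\end{proof}

\subsection{The Existence Theorem}\label{sec-exist}

\begin{thm}\label{thm-main}
Let $f:X\to\kk^q$ be a morphism and $\Sigma$ a subset of $\kk^q$. The following are equivalent.
\begin{enumerate}
\item Some completion preserves the fibers over all points of $\Sigma$.
\item There is a complete quasidegree $\delta$ such that $X^\delta$ does so.
\item For every flat $L$, the set $\Sigma\cap S_L$ is contained in a finite union of flats properly contained in $L$.
\end{enumerate}
\end{thm}

The main step is the next proposition. Its proof extends the device of splitting a polynomial into summands, which is used for a finite intersection in \cite[Theorem 1.3.1]{M1}.

\begin{prop}\label{prop-flat}
For every flat $L$ there is a $V$ such that $Z_V$ preserves the fibers over all points of $L\setminus S_L$.
\end{prop}

\begin{proof}
Let $L=\{a_i=c_i,\ i\in I\}$, and let $\aaa\subseteq A$ be the ideal generated by the $f_i-c_i$, $i\in I$. Choose $V_0$ such that $f$ extends to $\bar f:Z_{V_0}\to\pp^q$. The closure $W$ of $f^{-1}(L)$ in $Z_{V_0}$ is the zero set of the homogeneous ideal $\bigoplus_k(V_0^k\cap\aaa)$, and hence of any one graded piece of large degree. Replacing $V_0$ by a power does not change $Z_{V_0}$. We may therefore assume that $W$ is cut out by linear forms $h_1,\dots,h_s\in V_0\cap\aaa$. Write
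\[
h_l=\sum_{i\in I}h_{li},\qquad h_{li}\in(f_i-c_i)A,
\]
and let $V$ be spanned by $V_0$ and all the $h_{li}$.

Let $a\in L$, and suppose that $z\in Z_V$ is a point at infinity of $\bigcap_{i=1}^q\bar H_i(a_i)$. For $i\in I$ we have $z\in\bar H_i(c_i)$, so $z(h_{li})=0$ for all $l$. Hence the restriction $z_0$ of $z$ to $V_0$ is nonzero and vanishes on every $h_l$. Thus the projection $Z_V\dashrightarrow Z_{V_0}$ is regular near $z$, and its value $z_0$ is a point at infinity of $W$. By continuity $z_0$ lies in all the sets $\bar H_i(a_i)$ of $Z_{V_0}$. Lemma \ref{lem-S} now gives $\bar f(z_0)=a$ and $a\in S_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(3)$\Rightarrow$(2). Call a subset of $\kk^q$ \emph{good} if some $Z_V$ preserves all fibers over it. Taking products of the spaces $V$, we see that a finite union of good sets is good. We show by induction on $\dim L$ that $\Sigma\cap L$ is good for every flat $L$. By (3) it is covered by $L\setminus S_L$ and finitely many sets $\Sigma\cap L'$ with $L'\subsetneq L$. The first is good by Proposition \ref{prop-flat}, and the others by induction. So $\Sigma$ is good, and Fact \ref{fact} gives (2).

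(2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Let $Z$ be as in (1). After passing to the closure of the graph we may assume that each $f_i$ extends to $\bar f_i:Z\to\pp^1$. Let $C$ be the finite set of $c\in\kk$ such that some $\bar f_i$ is identically $c$ on some component of $Z_\infty$. We claim that
\[
\bar H_i(c)=\bar f_i^{-1}(c)\qquad\text{for } c\notin C .
\]
This is clear for constant $f_i$. Otherwise every component of $\bar f_i^{-1}(c)$ has dimension $n-1$. If it lay in $Z_\infty$ it would be a component of $Z_\infty$, so it meets $X$. This proves the claim.

Let $L=\{a_i=c_i,\ i\in I\}$, and let $a\in S_L$ satisfy $a_j\notin C$ for all $j\notin I$. By Lemma \ref{lem-S} there is $z\in\overline{f^{-1}(L)}\cap Z_\infty$ with $\bar f(z)=a$. This point lies in $\bar H_i(a_i)$ for $i\in I$ because it lies in $\overline{f^{-1}(L)}$, and for $i\notin I$ by the claim. Hence $a\notin\Sigma$. So $\Sigma\cap S_L$ is covered by the flats $L\cap\{a_j=c\}$ with $j\notin I$ and $c\in C$.
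\end{proof}

\begin{cor}\label{cor-plane}
Let $X$ be a surface and $f:X\to\kk^2$ quasifinite. One completion preserves all fibers of $f$ if and only if $S_f$ is contained in finitely many horizontal and vertical lines.
\end{cor}

\begin{proof}
The set $S_L$ is finite if $L$ is a line and empty if $L$ is a point.
\end{proof}

\begin{example}\label{ex-diagonal}
Let $f(x,t):=(x+t+xt^2,\ t+xt^2)$. This is a quasifinite surjection $\kk^2\to\kk^2$. Over $(a_1,a_2)$ we have $x=a_1-a_2$ and $(a_1-a_2)t^2+t=a_2$, so $S_f$ is the diagonal. By Theorem \ref{thm-main}, \emph{every} completion of the plane fails to preserve all but finitely many of the fibers over the diagonal.
\end{example}

\subsection{Redundant Equations}\label{sec-redundant}

Composing $f$ with a closed embedding of the target leaves the fibers unchanged as schemes, but it changes the flats.

\begin{thm}\label{thm-redundant}
\mbox{}
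\begin{enumerate}
\item Let $f:X\to\kk^q$ be a morphism whose image has dimension $m\ge1$. There are polynomials $g_1,\dots,g_{m-1}$ on $\kk^q$ and a complete quasidegree $\delta$ such that $X^\delta$ preserves every finite fiber of
\[
\tilde f:=(f,\ g_1\circ f,\dots,g_{m-1}\circ f).
\]
\item For every $n$ there is a quasifinite surjection $f:\kk^n\to\kk^n$ with the following property. If $\iota:\kk^n\to\kk^q$ is a closed embedding and some completion preserves all nonempty fibers of $\iota\circ f$, then $q\ge2n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Starting from $Y_0:=\overline{f(X)}$, we construct closed sets $Y_k$ of dimension at most $m-k$. Given $Y_k$, let $T_k$ be the set of points of $Y_k$ which have a finite fiber but have no neighbourhood in $Y_k$ over which $f$ is finite. Each component of $Y_k$ has a dense open subset over which either $f$ is finite or all fibers are infinite. So $T_k$ is nowhere dense in $Y_k$. If $k<m-1$, prime avoidance gives a polynomial $g_{k+1}$ which vanishes on $T_k$ but on no component of $Y_k$. Put $Y_{k+1}:=Y_k\cap\{g_{k+1}=0\}$. The last set $T_{m-1}$ is finite.

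Let $\iota(a):=(a,g_1(a),\dots,g_{m-1}(a))$, and let $L_k$ be the flat on which the first $k$ new coordinates vanish. Then $\tilde f^{-1}(L_k)=f^{-1}(Y_k)$. Form the sets $S_{L_k}$ for $\tilde f$. A point of $S_{L_k}$ with finite fiber lies in $\iota(T_k)$, and hence in $L_{k+1}$ if $k<m-1$. Consequently the points with finite fiber are covered by the sets $L_k\setminus S_{L_k}$, $0\le k\le m-1$, and the finitely many points of $\iota(T_{m-1})$. Proposition \ref{prop-flat} applies to each of these sets and points, so their union is good in the sense of the preceding proof. Fact \ref{fact} supplies $\delta$.

(2) We may assume $n\ge2$. Write $x=(x_1,\dots,x_{n-1})$ and let $f:=\pi\circ\phi$, where
\begin{align*}
\phi(x,t)&:=(x,\ t+x_1t^2+\dots+x_{n-1}t^n),\\
\pi(x,s)&:=(s^n,\ x_1+s^{n+1},\dots,\ x_{n-1}+s^{2n-1}).
\end{align*}
Both maps are quasifinite and surjective. Let $T$ be the line $x=0$ in the source of $\pi$. Let $I$ be the set of $i$ such that $\iota_i\circ\pi$ is constant on $T$. These constants define the smallest flat $L$ containing the irreducible curve $\iota\pi(T)$.

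\begin{claim*}
$|I|\ge n-1$.
\end{claim*}

Suppose not. Then $T$ lies in a component $W$ of $(\iota\pi)^{-1}(L)$ of dimension at least $2$. Through any point of $T$ there is a formal arc $(x(\tau),s(\tau))$ in $W$ with $x(0)=0$ and $x(\tau)\not\equiv0$. The polynomial
\[
x_{n-1}(\tau)t^n+\dots+x_1(\tau)t^2+t-s(\tau)
\]
has a leading coefficient which is not a unit of $\kk[[\tau]]$, while its coefficient of $t$ is $1$. So one of its roots is not integral over $\kk[[\tau]]$. By the valuative criterion of properness, $\iota\pi(T)$ lies in the set $S_L$ of the map $\iota\circ f$. Theorem \ref{thm-main} then puts this curve in a proper subflat of $L$. This contradiction proves the claim.

On $\pi(T)=\{(s^n,\dots,s^{2n-1})\}$ the coordinates have the distinct orders $n,\dots,2n-1$ in $s$, and all monomials of higher degree have order at least $2n$. Hence $d\iota_i(0)=0$ for $i\in I$. Since $d\iota(0)$ has rank $n$, we get $q\ge|I|+n\ge2n-1$.
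\end{proof}

\section{The Number of Semidegrees}\label{sec-number}

For a generically finite $f$, let $N(f)$ be the least number of semidegrees of a complete quasidegree $\delta$ such that $X^\delta$ preserves $f$. Define $N^+(f)$ in the same way using strong preservation. Clearly $N(f)\le N^+(f)$.

\subsection{Upper Bounds}

The count below is of the kind used for refined Bezout inequalities \cite[Section 12.3]{F}. Compare also the bound for the degree of $S_f$ in \cite{J}.

\begin{thm}\label{thm-upper}
Let $X\subseteq\kk^r$ have degree $e$. Let $f:X\to\kk^q$ be generically finite and given by polynomials of degree at most $d$. Then
\[
N^+(f)\le e\,(d^{n-1}+1).
\]
If $f$ is finite, then $N^+(f)\le e\,d^{n-1}$. In both cases the completion can be chosen to preserve the fibers over all points outside $S_f$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-S}, any completion on which $f$ extends to a morphism to $\pp^q$ preserves $f$ strongly and preserves the fibers outside $S_f$. So we only need such completions with few components at infinity.

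Let $\Gamma$ be the closure of the graph of $f$ in $\pp^r\times\pp^q$, and let $W$ be its normalization. Let $B$ and $G$ be the pullbacks to $W$ of the hyperplanes at infinity of $\pp^r$ and $\pp^q$. Both are base point free, $B+G$ is ample, and $B^n=e$. Homogenize $1,f_1,\dots,f_q$ to forms of degree $d$. On $W$ these forms define the effective Cartier divisor $D=dB-G$, whose support lies in that of $B$. Factoring $(dB)^{n-1}-G^{n-1}$ gives
\begin{equation}\label{eq-count}
e\,d^{n-1}=B\cdot G^{n-1}+\sum_{k=0}^{n-2}d^k\,D\cdot B^{k+1}\cdot G^{n-2-k}.
\end{equation}
Expand the first factor of each product into prime divisors. The right hand side becomes a sum of non-negative integers, one for each component $E$ of $B$.

If $E\subseteq\supp D$, its contribution is positive, because $E\cdot(B+G)^{n-1}>0$. So there are at most $ed^{n-1}$ such components. If $E\not\subseteq\supp D$, then $W\to\pp^r$ is quasifinite at the generic point of $E$, so $E\cdot B^{n-1}\ge1$. There are at most $B^n=e$ components of this kind. Fact \ref{fact} gives a completion $X^\delta$ which is finite over $\Gamma$. Its normalization is $W$, so $\delta$ has at most $e(d^{n-1}+1)$ semidegrees.

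\begin{claim*}
If $f$ extends to a finite morphism from a completion $Z$ to $\pp^q$, then $Z_\infty$ has at most $ed^{n-1}$ components of dimension $n-1$.
\end{claim*}

Indeed, each such component is the center of a divisorial valuation whose center on $\pp^q$ has dimension $n-1$. On $W$ this valuation is therefore the order along a component $E$ of $B$ with $E\cdot G^{n-1}\ge1$. By \eqref{eq-count} there are at most $ed^{n-1}$ of these.

Now let $f$ be finite, and let $u_1,\dots,u_s$ generate $A$ as a $\kk[f]$-module. Write $u_iu_j=\sum_lp_{ijl}(f)u_l$, and choose $M\ge1$ bounding the degrees of the $p_{ijl}$. Let $\kk[f]_{\le k}$ be the space of polynomials in $f$ of degree at most $k$. Then
\[
F_k:=\kk[f]_{\le k}+\sum_l\kk[f]_{\le k-M}\,u_l
\]
is a filtration with $F_0=\kk$. The algebra $\bigoplus F_kt^k$ is generated by $1$ and the $u_lt^M$ as a module over $\kk[t,f_1t,\dots,f_qt]$. So this filtration is complete, and $f$ extends to a finite morphism $X^\scrF\to\pp^q$. Apply Fact \ref{fact} and the claim.
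\end{proof}

\subsection{Sheets at Infinity and the Lower Bound}

In this subsection $f:X\to\kk^n$ is dominant and $Z$ is a normal completion which preserves $f$. For a prime divisor $E\subseteq Z_\infty$, let $\delta_E$ be the order of pole along $E$. If $a$ is general, no $f_i-a_i$ vanishes along such a divisor. By normality we then have, for every scheme point $\zeta$ of $Z$,
\begin{equation}\label{eq-regular}
\zeta\notin\bar H_i(a_i)\quad\Longrightarrow\quad 1/(f_i-a_i)\in\mathcal O_{Z,\zeta}.
\end{equation}

Fix a linear combination $\ell$ of $f_1,\dots,f_n$ with \emph{all coefficients nonzero}. Let
\[
R:=\kk[f_1/\ell,\dots,f_n/\ell][[\ell^{-1}]].
\]
The ring of Laurent series $R[\ell]$ contains $\kk[f][\ell^{-1}]$.

\begin{defn*}
A \emph{sheet of $f$ at infinity} is a homomorphism of $\kk[f]$-algebras $\rho:A\to R[\ell]$. We extend it to $A[\ell^{-1}]$.
\end{defn*}

\begin{prop}\label{prop-sheet}
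For every sheet $\rho$ there is a prime divisor $E\subseteq Z_\infty$ such that $\delta_E(\ell)>0$, and such that $\delta_E(h)\le k\,\delta_E(\ell)$ whenever $h\in A[\ell^{-1}]$, $k\in\zz$ and $\rho(h)\in\ell^kR$.
\end{prop}

We use the covering form of Sperner's lemma \cite{S}: if open sets $U_1,\dots,U_n$ cover an $(n-1)$-simplex and $U_i$ misses the $i$-th facet for each $i$, then the $U_i$ have a common point. Simplices of monomial valuations, and the behaviour of their centers, are familiar from Berkovich's theory \cite{B}.

\begin{proof}
Fix a general $a$, so that \eqref{eq-regular} holds and the fiber over $a$ is preserved. Consider the simplex
\[
\Delta:=\{w\in\rr^n:\ w_1+\dots+w_n=1,\ w_i\ge-1\text{ for all }i\}
\]
with facets $\Delta_i:=\{w\in\Delta:w_i=-1\}$. For $w\in\Delta$ let $\delta_w$ be the real weighted degree on $\kk(f)$ which gives weight $w_i$ to the variable $f_i-a_i$. The hypothesis on $\ell$ gives
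\[
\delta_w(\ell)=\max_iw_i\ge1/n,\qquad\delta_w(f_i/\ell)\le0 .
\]
So every series in $R[\ell]$ converges in the completion of $\kk(f)$ with respect to $\delta_w$, and $\rho$ induces a homomorphism from $A$ to that completion. It is injective, since $A$ is a domain algebraic over $\kk[f]$. In this way $\delta_w$ extends to $\kk(X)$, and the extension satisfies the inequalities required of $\delta_E$.

Let $0\ne h\in A$, and let $h_k\in\kk(f)$ be the truncation of $\rho(h)$ modulo $\ell^{-k}R$. Then $|\exp\delta_w(h)-\exp\delta_w(h_k)|\le\exp(-k/n)$ for all $w$. Hence $w\mapsto\delta_w(h)$ is continuous, and the same follows for every nonzero $h\in\kk(X)$.

Let $z(w)$ be the center of the valuation $-\delta_w$ on $Z$, regarded as a scheme point. It lies in $Z_\infty$ because $\delta_w(\ell)>0$. If some $z(w)$ has dimension $n-1$, then by normality $\delta_w$ is a positive multiple of some $\delta_E$, and we are done. Suppose then that $\Delta$ is the union of the sets
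\[
T_k:=\{w:\dim z(w)=k\},\qquad 0\le k\le n-2 .
\]

For an affine open $U\subseteq Z$, the condition $z(w)\in U$ says that $\delta_w\le0$ on $\kk[U]$, and so it is closed in $w$. Every open subset of $Z$ is a finite union of affine ones. Hence the preimage under $z$ of a closed set is \emph{open}. If $\zeta$ has dimension $k$, then $z^{-1}(\zeta)=T_k\cap z^{-1}(\overline{\{\zeta\}})$. Thus $z$ is locally constant on $T_k$.

For each $\zeta\in Z_\infty$ choose an index $i=i(\zeta)$ with $\zeta\notin\bar H_i(a_i)$. This is possible because the fiber over $a$ is preserved. The sets $T_{k,i}:=\{w\in T_k:i(z(w))=i\}$ partition $T_k$ and are open in $T_k$. By \eqref{eq-regular}, $w_i\ge0$ on $T_{k,i}$. With the convention $\dist(w,\emptyset)=\infty$, put
\[
U_{k,i}:=\{w\in\Delta\setminus\Delta_i:\ \dist(w,T_{k,i})<\dist(w,T_k\setminus T_{k,i})\}.
\]
This set is open in $\Delta$ and contains $T_{k,i}$. For fixed $k$ the sets $U_{k,1},\dots,U_{k,n}$ are pairwise disjoint. By Sperner's lemma the $n$ sets $U_i:=\bigcup_kU_{k,i}$ have a common point. This requires $n$ different values of $k$, but there are only $n-1$.
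\end{proof}

\begin{thm}\label{thm-lower}
For all $n,d\ge1$ there is a finite map $f:\kk^n\to\kk^n$ of degree $d$ such that every normal completion preserving $f$ has at least $d^{n-1}$ components at infinity. Consequently the maximum of $N(f)$, and also of $N^+(f)$, over the finite self-maps of $\kk^n$ of degree at most $d$ is exactly $d^{n-1}$.
\end{thm}

\begin{proof}
We may assume $n,d\ge2$. Choose distinct $c_1,\dots,c_d\in\kk$, let $p(s):=\prod_k(s-c_k)$, and put
\[
f_i:=x_n^d\,p(x_i/x_n)\quad(i<n),\qquad f_n:=x_n+f_1+\dots+f_{n-1}.
\]
Take $\ell:=x_n=f_n-f_1-\dots-f_{n-1}$. For $i<n$ the polynomial $f_i$ is monic in $x_i$, so $f$ is finite. Let $(j_1,\dots,j_{n-1})\in\{1,\dots,d\}^{n-1}$. By Hensel's lemma the equation $p(s_i)=(f_i/\ell)\,\ell^{1-d}$ has a solution $s_i\in c_{j_i}+\ell^{-1}R$. The assignment $x_i\mapsto\ell s_i$, $x_n\mapsto\ell$ is a sheet. Proposition \ref{prop-sheet} gives a component of $Z_\infty$ on which $x_i/x_n$ restricts to the constant $c_{j_i}$ for each $i<n$. These $d^{n-1}$ components are distinct. The last assertion follows from Fact \ref{fact} and Theorem \ref{thm-upper}.
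\end{proof}

\subsection{A Quasifinite Map which Needs One More Semidegree}

Assume that $\kk$ has characteristic zero, $n\ge2$ and $d\ge4$. Choose distinct $c_1,\dots,c_d\in\kk$ with $c_d=0$. Choose $r_1,\dots,r_{d-1}\in\kk$ linearly independent over $\qq$, and let $r_d:=-(r_1+\dots+r_{d-1})$. Put
\[
p(s):=\prod_k(s-c_k),\qquad\theta(s):=\sum_jr_j\prod_{k\ne j}(s-c_k).
\]
Since $\deg\theta\le d-2$, the expression $F(x,y):=x^dp(y/x)-x^{d-2}\theta(y/x)$ is a polynomial. On $X=\kk^n$, with coordinates $x,y,x_3,\dots,x_n$, define $f$ by
\[
f_1:=F,\qquad f_i:=x^dp(x_i/x)\quad(i\ge3),\qquad f_2:=y+f_1+\sum_{i\ge3}f_i .
\]
The polynomial $F(x,b)$ has degree $d-1$ for $b\ne0$ and degree $d-2$ for $b=0$. It follows that $f$ is a quasifinite map of degree $d$.

\begin{thm}\label{thm-plus}
For this map $N^+(f)=d^{n-1}+1$. If $n=2$, then also $N(f)=d+1$.
\end{thm}

The obstruction lies in the negative powers in the Puiseux expansions at infinity, as it does in the example of a quasidegree that is not finitely generated in the introduction of \cite{M2}. We shall use the identity
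\begin{equation}\label{eq-u}
u_j:=x(y-c_jx)=\frac{\theta(y/x)+F/x^{d-2}}{\prod_{k\ne j}(y/x-c_k)}.
\end{equation}
It shows that $u_j$ takes the value $r_j$ wherever $y/x=c_j$ and $F/x^{d-2}=0$. We say that a point of a completion, or a place of a curve, has \emph{type $j$} if $1/x$ and $u_j-r_j$ are regular and vanish there, and if in the case $j=d$ the function $F$ is also regular there.

Let $t_1$ be an indeterminate. By Hensel's lemma there is a series $\varphi\in\kk(t_1)((x^{-1}))$ with $F(x,\varphi)=t_1$ and $\deg_x\varphi<1$. By \eqref{eq-u}, $\deg_x\varphi=-1$. Define a semidegree on $\kk[x,y]$ by $\eta(Q):=\deg_xQ(x,\varphi)$.

\begin{lemma}\label{lem-trace}
Let $0\ne Q\in\kk[x,y]$. If every place at infinity of the curve $Q=0$ has one of the types $1,\dots,d$, then $\eta(Q)\le0$.
\end{lemma}

\begin{proof}
The function $x$ has a pole at each of these places, so the leading coefficient of $Q$ in $y$ is constant. We may thus write $Q=\prod_\psi(y-\psi)$, where the $\psi$ are Puiseux series in $x^{-1}$. A root of type $j$ has the form $c_jx+r_jx^{-1}+(\text{lower terms})$. Let $m_j$ be the number of such roots, with multiplicity. The sum of all the roots is a polynomial in $x$, so $\sum m_jr_j=0$. By the choice of the $r_j$, all $m_j$ have the same value $m$.

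If $\psi$ has type $j<d$, then $\deg_x(\varphi-\psi)=1$. If $\psi$ has type $d$, then $\varphi$ and $\psi$ both have degree $-1$, and so
\[
F(x,\varphi)-F(x,\psi)=(\varphi-\psi)\bigl(p'(0)x^{d-1}+\text{lower terms}\bigr).
\]
The left hand side has degree at most $0$, whence $\deg_x(\varphi-\psi)\le1-d$. Therefore $\eta(Q)\le m(d-1)+m(1-d)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-plus}]
The upper bound is Theorem \ref{thm-upper}. Let $\delta$ be a complete quasidegree such that $Z:=X^\delta$ preserves $f$. By Fact \ref{fact}, $Z$ is normal.

\begin{claim*}
For each $(j,j_3,\dots,j_n)\in\{1,\dots,d\}^{n-1}$ there is a component $E$ of $Z_\infty$ on which $y/x=c_j$ and $x_i/x=c_{j_i}$ for $i\geq3$, and whose general point has type $j$.
\end{claim*}

First let $j<d$, and take $\ell:=y=f_2-f_1-\sum_{i\ge3}f_i$. Divide the equation $F(\ell s,\ell)=f_1$ by $\ell^d$. Modulo $\ell^{-1}$ it becomes $\prod_k(1-c_ks)=0$, so it has a solution $s\in c_j^{-1}+\ell^{-1}R$. Next solve $p(s_i)=f_i/(\ell s)^d$ with $s_i\in c_{j_i}+\ell^{-1}R$. Apply Proposition \ref{prop-sheet} to the sheet $x\mapsto\ell s$, $y\mapsto\ell$, $x_i\mapsto\ell ss_i$. We obtain a component $E$ on which the ratios have the required values, with $\delta_E(x)=\delta_E(y)>0$ and $\delta_E(F)\le\delta_E(x)$. Since $d\ge4$, the function $F/x^{d-2}$ vanishes on $E$. By \eqref{eq-u} the general point of $E$ has type $j$.

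Now let $j=d$. Embed $\kk(X)$ in $\kk(t_1,t_3,\dots,t_n)((x^{-1}))$ by sending $y$ to $\varphi$, and $x_i$ to the solution $c_{j_i}x+\cdots$ of $f_i=t_i$. The resulting valuation has a center $\zeta\in Z_\infty$. The residue of $f_i$ is $t_i$ for $i\ne2$, and that of $f_2$ is the sum of the $t_i$. So any $n-1$ of these $n$ residues are algebraically independent. Let $J$ be the set of $i$ such that $f_i$ is regular at $\zeta$, and let $a$ be general. If $1/(f_i-a_i)$ is regular at $\zeta$, then it is a unit there, because its residue is nonzero. Hence \eqref{eq-regular} gives $\zeta\in\bar H_i(a_i)$ for $i\notin J$.

Suppose that $|J|\le n-2$. Then $(f_i)_{i\in J}$ is dominant on $\overline{\{\zeta\}}$, so at some point of $\overline{\{\zeta\}}$ these $f_i$ are regular with values $a_i$. By \eqref{eq-regular} that point lies in all $n$ sets $\bar H_i(a_i)$, although $Z$ preserves $f$. Therefore $|J|\ge n-1$, and $\overline{\{\zeta\}}$ is a divisor $E$. Our valuation is then the order along $E$, up to a factor, and \eqref{eq-u} shows that the general point of $E$ has type $d$. The claim is proved.

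Assume from now on that $Z_\infty$ has no components other than these $d^{n-1}$, and that either $n=2$ or $Z$ preserves $f$ strongly. We derive a contradiction. The points of $Z_\infty$ which have no type lie in a closed set $\Phi$ of dimension at most $n-2$.

\begin{claim*}
There is an irreducible closed surface $S\subseteq X$, finite over the $(x,y)$-plane, such that $\bar S\cap\Phi$ is finite.
\end{claim*}

For $n=2$ take $S=X$. Otherwise let $g:=\xi\circ f$, and take first $\xi$ and then $a$ general. Along each component $E$ of $Z_\infty$ we have $\delta_E(g_i-a_i)=\max\{0,\delta_E(f_1),\dots,\delta_E(f_n)\}$. Each $z\in Z_\infty$ lies outside the closure of some hypersurface $g_i=a_i$. By normality the quotients of $1,f_1,\dots,f_n$ by that $g_i-a_i$ are regular at $z$, and a linear combination of them equals $1$. So $f$ extends to a morphism $Z\to\pp^n$. The preimage of a general plane meets $\Phi$ in a finite set. In $X$ this preimage is given by equations $f_i=\alpha_iF+\beta_iy+\gamma_i$, $i\ge3$, which are monic in $x_i$. Any of its components can serve as $S$.

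Choose $k$ such that $V:=\{\delta\le k\}$ contains $x$ and embeds $Z$ in projective space, and let $h\in V$ be general. The hyperplane defined by $h$ misses $\bar S\cap\Phi$. Also $\eta'(h)\ge\eta'(x)=1$ for each of the finitely many extensions $\eta'$ of $\eta$ to $\kk(S)$. Let $Q\in\kk[x,y]$ be the norm of $h|_S$. The number $\eta(Q)$ is a combination of the $\eta'(h)$ with positive coefficients, so $\eta(Q)>0$. On the other hand, the curve $Q=0$ is the image of $S\cap\{h=0\}$. Each of its places at infinity lifts to a place centered at a point of $Z_\infty\setminus\Phi$, and so has a type. This contradicts Lemma \ref{lem-trace}.
\end{proof}

\begin{cor}
In characteristic zero, for every $n\ge2$ the space $\kk^n$ has a normal projective completion which is not $X^\scrF$ for any complete filtration $\scrF$.
\end{cor}

\begin{proof}
With $f$ as above, let $Z$ be the normalization of the target $\pp^n$ in $\kk(X)$. By Zariski's main theorem $Z$ is a completion of $X$, and by Lemma \ref{lem-S} it preserves $f$ strongly. If $Z=X^\scrF$, then $Z=X^\delta$ for a complete quasidegree $\delta$, by Fact \ref{fact} and normality. By the claim in the proof of Theorem \ref{thm-upper}, $\delta$ has at most $d^{n-1}$ semidegrees. This contradicts Theorem \ref{thm-plus}.
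\end{proof}

\section{Bezout Theorem}\label{sec-bezout}

\subsection{A Formula for All Fibers}

Let $f:X\to\kk^n$ be quasifinite. Denote by $\mu(a)$ the number of points of $f^{-1}(a)$, each counted with the intersection multiplicity of the Cartier divisors $f_i=a_i$. For a fiber preserved by a single complete semidegree $\delta$, the number $\mu(a)$ is a constant multiple of $\prod_i\delta(f_i)$ \cite[Theorem 3.1.1]{M1}. For quasidegrees, \cite{M3} gives an estimate which is exact on surfaces. The next theorem shows that the obstruction of Theorem \ref{thm-main} is precisely the obstruction to a formula of this kind for all fibers.

\begin{thm}\label{thm-bezout}
The following are equivalent.
\begin{enumerate}
\item Some completion preserves the fibers over all $a\in\kk^n$.
\item There are semidegrees $\delta_1,\dots,\delta_N$ and rational numbers $M_{j_1\dots j_n}$ such that for all $a\in\kk^n$,
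\[
\mu(a)=\sum_{j_1,\dots,j_n}M_{j_1\dots j_n}\,\delta_{j_1}(f_1-a_1)\cdots\delta_{j_n}(f_n-a_n).
\]
\item There is a finite set $C\subseteq\kk$ such that $\mu(a)=\mu(b)$ whenever, for each $i$, either $a_i=b_i$ or $a_i,b_i\notin C$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $Z$ be as in (1). By de Jong's theorem \cite[Theorem 4.1]{dJ} there is a surjective, generically finite morphism $\pi:Z'\to Z$ with $Z'$ smooth and projective. Let $E_1,\dots,E_N$ be the prime divisors of $Z'$ lying over $Z_\infty$, and let $\delta_j(h)$ be the order of pole of $\pi^*h$ along $E_j$. Then
\[
\Div\pi^*(f_i-a_i)=\Gamma_i-\sum_j\delta_j(f_i-a_i)E_j,
\]
where $\Gamma_i$ is effective and supported in $\pi^{-1}(\bar H_i(a_i))$. By (1) the intersection of the supports of the $\Gamma_i$ lies in $\pi^{-1}(X)$, and there $\Gamma_i$ is the pullback of the divisor $f_i=a_i$. The projection formula \cite[Proposition 2.3]{F} gives $\Gamma_1\cdots\Gamma_n=\mu(a)\deg\pi$. So (2) holds with $M_{j_1\dots j_n}=(E_{j_1}\cdots E_{j_n})/\deg\pi$.

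(2)$\Rightarrow$(3). We have $\delta_j(f_i-c)=\max\{\delta_j(f_i),0\}$ for all $c\in\kk$ with at most one exception. Let $C$ be the set of all these exceptions.

(3)$\Rightarrow$(1). By Zariski's main theorem $X$ is open in an irreducible affine variety $X'$ on which $f$ extends to a finite map $f':X'\to\kk^n$. Let $L=\{a_i=c_i,\ i\in I\}$ be a flat. The divisors $f'_i=c_i$, $i\in I$, intersect properly on $X'$. Their product is a cycle $\sum m_WW$, where $W$ runs over the components of $f'^{-1}(L)$ and $m_W>0$. Each $W$ is finite and surjective over $L$. For $a\in L$ the remaining divisors $f'_i=a_i$ cut on $W$ a zero-cycle of degree $\deg(W/L)$, by the projection formula. It has a positive coefficient at every point of $W$ over $a$. Since $\mu(a)$ counts only the points of $X$,
\[
\mu(a)\le\sum_{W\cap X\ne\emptyset}m_W\deg(W/L).
\]
The inequality is strict exactly on the set $T:=\bigcup_{W\cap X\ne\emptyset}f'(W\setminus X)$. This is a proper closed subset of $L$. It contains $S_L$, because $f$ is finite over $L\setminus T$.

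By (3), $\mu$ is constant on the dense open subset of $L$ on which $a_j\notin C$ for all $j\notin I$. That subset therefore misses $T$. So $S_L$ lies in finitely many proper subflats of $L$, and Theorem \ref{thm-main} gives (1).
\end{proof}

\begin{example}
For the map of Example \ref{ex-diagonal}, $\mu$ equals $1$ on the diagonal and $2$ elsewhere. No formula of the form (2) counts its fibers, whatever semidegrees are used.
\end{example}

\end{document}
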